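\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\Hh}{\widehat{\mathbb{H}}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A Riemann mapping theorem in Heisenberg groups]
{A quasiconformal Riemann mapping theorem\\ for smooth domains in Heisenberg groups}
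\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which bounded smooth domains in the Heisenberg group $\He^n$,
$n\geq 1$, are quasiconformal images of the Kor\'anyi ball $B$. First, we show
that the boundary of such a domain has exactly two characteristic points, that
both satisfy a spectral condition, and that every leaf of the characteristic
foliation joins them. Second, we prove that these conditions are sufficient, and
that they even yield a bi-Lipschitz map of the whole group. In $\He^1$ the
criterion says that the boundary is a sphere whose second fundamental form is
definite or zero at each characteristic point. As applications, every smooth convex
body of positive curvature is a bi-Lipschitz image of $B$, and the $H^p$ theory
of Adamowicz and F\"assler extends to all smooth quasiconformal images of $B$ in
$\He^1$. In contrast with Euclidean space, $B$ has a continuum of pairwise
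quasiconformally inequivalent real-analytic perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Riemann mapping theorem, every Jordan domain in $\C$ is a conformal image
of the unit disk. In $\R^m$, $m\geq 3$, there are too few conformal maps for such
a statement, and one asks instead which domains are quasiconformal images of the
unit ball. Gehring and V\"ais\"al\"a \cite{GV} exhibited Jordan domains that are
not. Their examples have singular boundaries, and necessarily so: by Gehring's
quasiconformal Schoenflies theorem \cite{Ge}, a bounded domain whose boundary is
a smoothly embedded sphere is always quasiconformally equivalent to the ball.

In the Heisenberg group $\He^n$, quasiconformal maps have to respect a contact
structure \cite{Pa1,KR}, and the natural reference domain is the Kor\'anyi unit
ball $B$. A good deal is known about the boundary behavior of a quasiconformal
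map $f$ on $B\subset\He^1$. Adamowicz and Warhurst \cite{AW} studied prime ends,
and Adamowicz and F\"assler \cite{AF} built an $H^p$ theory modelled on that of
Astala and Koskela \cite{AK}. Much less is known about the domains $f(B)$ that
can occur; we call them \emph{quasiballs}. Capogna and Tang \cite{CT} proved that
the image of $B$ under a global quasiconformal map is an NTA domain, but this does
not distinguish between smooth domains, all of which are NTA by a theorem of
Monti and Morbidelli \cite{MM}. Maps between particular domains with rotational
symmetry have been studied in \cite{BFP,Ti}, and recently by Platis \cite{Pl} for
Kor\'anyi balls, Carnot--Carath\'eodory balls and bubble sets. We are not aware
of an earlier criterion for a smooth domain to be a quasiball.

This paper gives such a criterion, necessary and sufficient, in every $\He^n$.
By a \emph{smooth domain} we mean a bounded domain $\Omega\subset\He^n$ whose
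closure is a $C^\infty$ manifold with boundary. A point $p\in\partial\Omega$ is
\emph{characteristic} if the tangent space of $\partial\Omega$ at $p$ is
horizontal. Outside these points, $\partial\Omega$ carries a canonical oriented
foliation by horizontal curves, which we call \emph{leaves}; see Section
\ref{ss:char}. Near a characteristic point $p=(z_0,t_0)\in\C^n\times\R$, the
boundary is a graph $t=g(z)$. We put $H_p:=D^2g(z_0)$, which is a nonzero multiple
of the Euclidean second fundamental form, and we write $J$ for multiplication by
$\mathrm{i}$ on $\C^n=\R^{2n}$.

\begin{definition}\label{d:round}
A characteristic point $p$ is \emph{round} if
\[
\sup_{s\in\R}\big\|e^{sJH_p}\big\|<\infty,
\]
that is, if $JH_p$ is diagonalizable over $\C$ with purely imaginary eigenvalues.
\end{definition}

\begin{thm}\label{t:main}
Let $n\geq 1$. For a smooth domain $\Omega\subset\He^n$, the following are
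equivalent:
\begin{enumerate}
\item there is a quasiconformal map of $B$ onto $\Omega$,
\item there is a quasisymmetric map of $\partial B$ onto $\partial\Omega$,
\item $\partial\Omega$ has exactly two characteristic points, both are round, and
every leaf runs from one of them to the other,
\item there is a bi-Lipschitz homeomorphism $F:\He^n\to\He^n$ with $F(B)=\Omega$.
\end{enumerate}
\end{thm}

This is the Heisenberg counterpart of Gehring's theorem. No nondegeneracy or
symmetry is assumed; a priori the characteristic set may be infinite. In the
first Heisenberg group, the condition on the leaves can be replaced by a
topological one, and the criterion becomes completely explicit.

\begin{thm}\label{t:H1}
A smooth domain $\Omega\subset\He^1$ is a quasiball if and only if $\partial\Omega$
is a topological sphere and, at each characteristic point, its Euclidean second
fundamental form is definite or zero.
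\end{thm}

In all dimensions, condition (3) can be verified for convex bodies.

\begin{cor}\label{c:convex}
Every smooth convex domain in $\He^n$ whose boundary has positive Gauss curvature,
in particular every ellipsoid, is the image of $B$ under a bi-Lipschitz
homeomorphism of $\He^n$.
\end{cor}

Since the map in (4) is bi-Lipschitz, the Hardy space theory of \cite{AF} passes
to all smooth quasiballs in $\He^1$; see Corollary \ref{c:Hp}. On the other hand,
$H_p=0$ at the poles of $B$, so arbitrarily small perturbations of $B$ can violate
the criterion. In fact they fall into infinitely many quasiconformal classes.

\begin{thm}\label{t:moduli}
No two of the domains
\[
\Omega_\kappa:=\big\{(x,y,t)\in\He^1:\ (x^2+y^2)^2+(t-\kappa xy)^2<1\big\},
\qquad 0\leq\kappa<2,
\]
are quasiconformally equivalent.
\end{thm}

Here $\Omega_0=B$, and $\Omega_\kappa$ is the image of $B$ under the polynomial
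diffeomorphism $(x,y,t)\mapsto(x,y,t+\kappa xy)$. We do not classify the smooth
domains that fail to be quasiballs, and the mapping problem for rough domains
remains open.

\medskip

The necessity of (3) starts from the fact that quasisymmetric maps between smooth
hypersurfaces preserve leaves. For the flat models this goes back to Pansu
\cite{Pa1,Pa2}; see also Shanmugalingam and Xie \cite{SX}, and Le Donne and Xie
\cite{LX}. The new part is the analysis at characteristic points. It shows in
particular that every quasiconformal self-map of $B$ preserves the pair of poles
(Proposition \ref{p:char}), so the lack of M\"obius self-maps which had to be
circumvented in \cite{AF} has a quasiconformal counterpart.

For sufficiency we first construct a bi-Lipschitz collar, using Giroux's normal
form for convex hypersurfaces \cite{Gi}. The collar cannot be smooth in general,
and roundness is exactly what makes its singularities bi-Lipschitz. We then fill
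it in by a Schoenflies theorem (Proposition \ref{p:schoenflies}). Its proof adapts
the infinite repetition argument of Mazur \cite{Ma}, whose Euclidean quasiconformal
and Lipschitz versions are due to Gehring \cite{Ge} and to Gauld and V\"ais\"al\"a
\cite{GaV}. It takes the place of Eliashberg's uniqueness theorem for tight
contact $3$-balls \cite{El}, and works in every dimension.

\medskip
\textbf{Structure of the paper.} Section \ref{s:prelim} fixes conventions and
states the results we quote. Necessity of condition (3) is proved in Section
\ref{s:nec}. Section \ref{s:schoenflies} contains the Schoenflies theorem, and
Section \ref{s:collar} the construction of the collar, which completes the proof
of Theorem \ref{t:main}. The remaining results are derived in Section
\ref{s:appl}. Two explicit computations are deferred to Appendix \ref{s:app}.

\textbf{Notation.} We write $a\lesssim b$ if $a\leq Cb$, and $a\sim b$ if also
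$b\lesssim a$. The constant $C$ may depend on $n$ and on the surfaces and maps
under consideration, but not on variable points or scales.

\section{Preliminaries}\label{s:prelim}

\subsection{The Heisenberg group}

\subsubsection{Metric structure}
Points of $\He^n=\C^n\times\R$ are written as $(z,t)$ with $z=x+\mathrm{i}y$, and
$\langle\cdot,\cdot\rangle$ is the real inner product on $\C^n$. We use
\[
(z,t)\cdot(z',t')=(z+z',\,t+t'-2\langle Jz,z'\rangle),\qquad
\|(z,t)\|=(|z|^4+t^2)^{1/4},
\]
the distance $d(p,q)=\|q^{-1}\cdot p\|$, and the dilations
$\delta_r(z,t)=(rz,r^2t)$. Thus $B=\{q:\|q\|<1\}$. The horizontal spaces are
spanned by $X_j=\partial_{x_j}+2y_j\partial_t$ and
$Y_j=\partial_{y_j}-2x_j\partial_t$. They form the kernel of
\[
\theta=dt+\lambda,\qquad \lambda=2\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j).
\]

\begin{lemma}\label{l:remov}
Let $U\subset\He^n$ be open and $F:U\to\He^n$ continuous. Suppose that $F$ is
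$\Lambda$-Lipschitz near every point of $U$ outside one vertical line $\{z=z_0\}$,
with a fixed $\Lambda$. Then $F$ is locally Lipschitz in $U$, and it is Lipschitz
if $U=\He^n$.
\end{lemma}

\begin{proof}
Any two points $p,q$ are joined by finitely many horizontal line segments of
total length $\lesssim d(p,q)$, see \cite[Lemma 1.40]{FS}. Each segment is
isometric to an interval and meets the vertical line at most once.
\end{proof}

The Kor\'anyi inversion
$I(z,t)=\big({-z}/(|z|^2-\mathrm{i}t),\,-t/\|(z,t)\|^4\big)$ is an involution of
$\Hh^n=\He^n\cup\{\infty\}$ which exchanges $0$ and $\infty$ and satisfies
\begin{equation}\label{eq:inv}
\|I(q)\|=\frac1{\|q\|},\qquad d(I(p),I(q))=\frac{d(p,q)}{\|p\|\,\|q\|},\qquad
I^*\theta=\|q\|^{-4}\theta .
\end{equation}
We use $I$ as a chart at $\infty$. This makes $\Hh^n$ a cooriented contact sphere
and gives a meaning to locally bi-Lipschitz maps between its open subsets.

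\begin{remark}\label{r:infty}
Let $F$ be a homeomorphism between neighborhoods of $\infty$ with
$F(\infty)=\infty$. By \eqref{eq:inv} and Lemma \ref{l:remov}, $F$ is bi-Lipschitz
near $\infty$ if and only if, for large $\|q\|$, we have $\|F(q)\|\sim\|q\|$ and
$F$ is locally bi-Lipschitz for $d$ with a uniform constant.
\end{remark}

\subsubsection{Contact maps}
A \emph{contactomorphism} will always be a $C^\infty$ diffeomorphism $F$ such that
$F^*\theta$ is a \emph{positive} multiple of $\theta$. If its horizontal
differential, computed in the frame $X_j,Y_j$, is bounded by $\Lambda$ on an open
set, then $F$ is locally $C\Lambda$-Lipschitz there. In particular,
contactomorphisms are locally bi-Lipschitz. For a smooth function $h$, set
\[
W_h:=h\,\partial_t+\tfrac14\sum_{j=1}^n\big((X_jh)Y_j-(Y_jh)X_j\big).
\]
Cartan's formula gives
\begin{equation}\label{eq:W}
\theta(W_h)=h,\qquad \mathcal{L}_{W_h}\theta=(\partial_th)\,\theta,
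\end{equation}
so the flow of $W_h$ consists of contactomorphisms.

A \emph{contact ball} is a set $e(\overline B)\subset\Hh^n$, where $e$ is a
contactomorphism from a neighborhood of $\overline B$ onto an open subset of
$\Hh^n$. Closed Kor\'anyi balls are contact balls, and so is
$\Hh^n\setminus B=I(\overline B)$. Besides the theorems of Darboux and Gray, we
need the contact disc theorem \cite[Section 2.6]{Gei}. The shape of the reference
ball plays no role in it, because the dilations are contactomorphisms.

\begin{thm}\label{t:disc}
Let $O\subset\Hh^n$ be open and connected, and let $e_0,e_1$ parametrize two
contact balls in $O$. Then there is a contactomorphism $\Theta$ with compact
support in $O$ such that $\Theta\circ e_0=e_1$ near $\overline B$.
\end{thm}

The complement of a contact ball in $O$ is connected. Applying the theorem twice,
we can therefore move any pair of disjoint parametrized contact balls in $O$ to
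any other such pair.

\subsection{Characteristic foliations}\label{ss:char}
Let $\Sigma=\{\rho=0\}$ be a smooth hypersurface, with $d\rho\neq0$ on $\Sigma$.
If $\Sigma=\partial\Omega$, we take $\Omega=\{\rho<0\}$. The vector field
$Z:=W_\rho|_\Sigma$ is horizontal and tangent to $\Sigma$, and its zero set is the
\emph{characteristic set} $\Ch(\Sigma)$. Multiplying $\rho$ by a positive function
multiplies $Z$ by a positive function. The \emph{leaves} of $\Sigma$ are the
nonconstant orbits of $Z$, oriented by $Z$.

If $p\in\Ch(\Sigma)$, we will translate $p$ to the origin without further mention.
This does not change $H_p$. Then $\Sigma$ is locally a graph $t=g(z)$ with
$g(0)=0$ and $\nabla g(0)=0$, and we use $z$ as a coordinate on it. In this
coordinate,
\begin{equation}\label{eq:L}
Z=(\partial_t\rho)\,L,\qquad L(z):=\tfrac12z-\tfrac14J\nabla g(z),
\end{equation}
and
\begin{equation}\label{eq:M}
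M:=DL(0)=\tfrac12\Id+A,\qquad A:=-\tfrac14JH_p,\qquad \operatorname{tr}A=0.
\end{equation}
If $p$ is round, all eigenvalues of $M$ have real part $1/2$. Hence $p$ is a
hyperbolic source of $Z$ if $\partial_t\rho(p)>0$, and a hyperbolic sink if
$\partial_t\rho(p)<0$. In both cases its index is $+1$.

The next lemma is a form of Giroux's description of the contact structure near a
hypersurface \cite{Gi}.

\begin{lemma}\label{l:normal}
Suppose that the flow of $Z$ identifies an open set
$O\subset\Sigma\setminus\Ch(\Sigma)$ with $N\times(s_1,s_2)$, where $N$ is a
hypersurface in $\Sigma$ and $-\infty\leq s_1<0<s_2\leq\infty$. Let $\pi_N:O\to N$ be
the projection, let $\alpha$ be the restriction of $\theta$ to $N$, and let $w>0$
solve
\[
Zw=(\partial_t\rho)\,w,\qquad w|_N=1.
\]
Given $h\in C_c^\infty(\He^n)$, put $v:=h/w$ on $O$, and let $\Phi(q,\tau)$ be the
image of $q\in\Sigma$ under the time $\tau$ flow of $W_h$. Then
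$W_h\rho=-w\,Zv$ on $O$, and $\Phi^*\theta$ is a positive multiple of
$\pi_N^*\alpha+v\,d\tau$ on $O\times\R$.
\end{lemma}

\begin{proof}
Let $\beta$ be the restriction of $\theta$ to $\Sigma$. By \eqref{eq:W},
$\beta(Z)=0$ and $\mathcal{L}_Z\beta=(\partial_t\rho)\beta$. Thus $\beta/w$ is
invariant under the flow of $Z$ and annihilates $Z$, so $\beta=w\,\pi_N^*\alpha$.
From the definition of $W_h$ we get $W_h\rho=h\,\partial_t\rho-Zh=-w\,Zv$.
Finally, the flow of $W_h$ preserves $W_h$ and multiplies $\theta$ by a positive
function. Hence $\Phi^*\theta$ is a positive multiple of
$\beta+h\,d\tau=w(\pi_N^*\alpha+v\,d\tau)$.
\end{proof}

\begin{cor}\label{c:flat}
If $q\in\Sigma$ and $q'\in\Sigma'$ are not characteristic, there is a
contactomorphism between neighborhoods of $q$ and $q'$ which maps $q$ to $q'$,
$\Sigma$ to $\Sigma'$, and leaves to leaves.
\end{cor}

\begin{proof}
Choose $N\ni q$, and choose $h$ with $v(q)=1$ and $Zv(q)<0$. Then $(\pi_N,v,\tau)$
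are coordinates near $q$ in which $\Sigma=\{\tau=0\}$, the leaves are the
$v$-lines, and $\theta$ is a positive multiple of $\alpha+v\,d\tau$. It follows that
$\alpha$ is a contact form on $N$. By Darboux's theorem, the germ of
$(N,\alpha)$ at $q$ does not depend on $\Sigma$ or $q$.
\end{proof}

In $\He^1$ we also use Bennequin's theorem \cite{Be} that a Legendrian unknot has
negative Thurston--Bennequin invariant. Both kinds of curves in the following
statement would be Legendrian unknots with invariant zero.

\begin{thm}\label{t:benn}
A smoothly embedded $2$-sphere in $\He^1$ contains neither a closed leaf nor a
smooth simple closed curve of characteristic points.
\end{thm}

\subsection{Quasiconformal mappings}
A homeomorphism $f$ between domains in $\He^n$ is \emph{quasiconformal} if
\[
\limsup_{r\to0}\frac{\max\{d(f(q),f(q')):d(q,q')=r\}}{\min\{d(f(q),f(q')):d(q,q')=r\}}
\]
is a bounded function of $q$, and \emph{$K$-quasiconformal} if this function is
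moreover at most $K$ almost everywhere. A homeomorphism between subsets of $\He^n$ is
\emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$,
\[
\frac{d(f(q),f(a))}{d(f(q),f(b))}\leq\eta\left(\frac{d(q,a)}{d(q,b)}\right)
\qquad\text{whenever } q\neq b.
\]
Its inverse is then quasisymmetric as well. Taking infima over $a\in E$ and
$b\in E'$, we see that the same inequality holds with $a$ and $b$ replaced by sets
$E$ and $E'$.

\begin{thm}\label{t:qs}
A quasiconformal map between smooth domains in $\He^n$ extends to a quasisymmetric
homeomorphism between their closures.
\end{thm}

This combines three known results, with $Q=2n+2$. Smooth domains are NTA, hence
uniform and Ahlfors $Q$-regular \cite{MM}. Uniform domains in $\He^n$ are
$Q$-Loewner \cite[Chapter 6]{BHK} and linearly locally connected. Finally, a
quasiconformal map from a bounded $Q$-regular $Q$-Loewner space onto a bounded,
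$Q$-regular, linearly locally connected space is quasisymmetric
\cite[Theorem 4.9]{HK}, and so it extends to the completions.

\section{Quasiballs have two round characteristic points}\label{s:nec}

The implication (4) $\Rightarrow$ (1) in Theorem \ref{t:main} is trivial, and (1)
$\Rightarrow$ (2) follows from Theorem \ref{t:qs}. This section is devoted to (2)
$\Rightarrow$ (3). We begin with the topological part.

\begin{proposition}\label{p:char}
Let $\Sigma,\Sigma'\subset\He^n$ be smooth hypersurfaces homeomorphic to $S^{2n}$,
and assume that $\Ch(\Sigma)$ is finite. Then every quasisymmetric homeomorphism
$f:\Sigma\to\Sigma'$ maps $\Ch(\Sigma)$ onto $\Ch(\Sigma')$ and leaves onto
leaves. It preserves the orientation of all leaves or reverses that of all leaves.
\end{proposition}

\subsection{Quasisymmetric maps preserve leaves}
The following lemma is local, and the hypersurfaces in it need not be compact. Its
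proof uses the arguments of \cite{Pa1,Pa2}.

\begin{lemma}\label{l:leaves}
Let $f:\Sigma\to\Sigma'$ be a quasisymmetric homeomorphism between smooth
hypersurfaces. If neither $q$ nor $f(q)$ is characteristic, then $q$ has a
neighborhood in which $f$ maps arcs of leaves onto arcs of leaves.
\end{lemma}

\begin{proof}
The leaves of $\W:=\{y_n=0\}$ are the lines parallel to the $x_n$-axis. By
Corollary \ref{c:flat}, we may assume that $f$ is a quasisymmetric homeomorphism
between open subsets of $\W$.

Let $n\geq2$. Then $\W$ is the Carnot group $\He^{n-1}\times\R$, and $d|_\W$ is a
homogeneous distance on it. By Pansu's theorem \cite{Pa1}, $f$ is absolutely
continuous on almost every integral line of $X_n$, and at almost every point it
has a Pansu differential which is a graded automorphism of $\W$. The horizontal
part of the center of the Lie algebra of $\W$ is spanned by $X_n$, so every graded
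automorphism maps $X_n$ to a multiple of itself. Hence $f$ maps almost every
segment parallel to the $x_n$-axis into a line parallel to that axis. By
continuity, the same holds for all such segments.

Let $n=1$. Then $\W$ is the $(x,t)$-plane with
$d\sim|x-x'|+|t-t'|^{1/2}$, and balls of radius $r$ have area $\sim r^3$. If the
claim fails, there are $c>0$ and a rectangle $[x_0,x_1]\times[t_0,t_1]$ such that
the $t$-coordinates of $f(x_0,t)$ and $f(x_1,t)$ differ by at least $c$ for all
$t\in[t_0,t_1]$. Divide the rectangle into $k^2$ rows of $k$ congruent boxes $R_i$,
and put $d_i:=\diam f(R_i)$. Each $R_i$ is comparable to a ball of radius $1/k$.
By quasisymmetry $f(R_i)$ contains a ball of radius $\gtrsim d_i$, so
$\sum_id_i^3\lesssim1$. On the other hand, the sum of $d_i^2$ over each row is at
least $c$. H\"older's inequality gives
\[
ck^2\leq\sum_id_i^2\leq(k^3)^{1/3}\Big(\sum_id_i^3\Big)^{2/3}\lesssim k,
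\]
which is false for large $k$.
\end{proof}

\subsection{Detecting characteristic points}
An arc of a leaf that does not contain $p$ is called \emph{outgoing at $p$} if it
tends to $p$ at its initial end, and \emph{incoming at $p$} if it tends to $p$ at
its terminal end.

\begin{lemma}\label{l:arcs}
A point $p\in\Sigma$ is characteristic if and only if there are two disjoint arcs
that are both outgoing at $p$ or both incoming at $p$.
\end{lemma}

\begin{proof}
If $Z(p)\neq0$, a flow box shows that any two arcs of the same kind intersect. If
$Z(p)=0$, then $\operatorname{tr}M=n>0$ by \eqref{eq:M}, so $M$ has an eigenvalue
with positive real part. The unstable manifold theorem, which does not require
hyperbolicity, provides a submanifold of positive dimension through $p$ whose
points tend to $p$ under the backward flow of $L$. It contains two disjoint
nonconstant backward half-orbits. By \eqref{eq:L}, they are arcs of the same kind.
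\end{proof}

\begin{lemma}\label{l:conn}
If $\Sigma$ is homeomorphic to $S^{2n}$, then $\Sigma\setminus\Ch(\Sigma)$ is
connected.
\end{lemma}

\begin{proof}
Let $p\in\Ch(\Sigma)$. Since $4JM=2J+H_p$, any $\zeta,\zeta'\in\ker M$ satisfy
$2\langle J\zeta,\zeta'\rangle=-\langle H_p\zeta,\zeta'\rangle$. One side is
antisymmetric and the other symmetric, so both vanish. Thus $\ker M$ is isotropic
and $\operatorname{rank}M\geq n$. Consequently, near $p$, the set
$\Ch(\Sigma)=\{L=0\}$ lies in a smooth submanifold of codimension $n$ in $\Sigma$.
This proves the lemma for $n\geq2$.

If $n=1$, the compact set $\Ch(\Sigma)$ is locally contained in smooth arcs. Hence
each of its components is a point, an arc, or a smooth simple closed curve. The
last case is excluded by Theorem \ref{t:benn}. Points and arcs do not separate
$S^2$, and if a compact set separates two points of $S^2$, then so does one of its
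components.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:char}]
The set $V:=\Sigma'\setminus\big(\Ch(\Sigma')\cup f(\Ch(\Sigma))\big)$ is connected,
by Lemma \ref{l:conn} and because $\Ch(\Sigma)$ is finite. By Lemma \ref{l:leaves},
near each point of $V$ the map $f^{-1}$ has the form $(a,s)\mapsto(b(a),c(a,s))$
in flow boxes, with $c(a,\cdot)$ strictly monotone. The direction of monotonicity
is locally constant. Therefore $f^{-1}$ preserves the orientation of the leaves
throughout $V$, or reverses it throughout $V$.

Let $p'\in\Ch(\Sigma')$, and take two disjoint arcs of the same kind at $p'$. After
shortening them, they lie in $V$. Their preimages are disjoint arcs of the same
kind at $f^{-1}(p')$, so $f^{-1}(p')\in\Ch(\Sigma)$ by Lemma \ref{l:arcs}. In
particular $\Ch(\Sigma')$ is finite, and the same argument applied to $f^{-1}$
shows that $f(\Ch(\Sigma))=\Ch(\Sigma')$. Now Lemma \ref{l:leaves} applies to $f$ and
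$f^{-1}$ at all noncharacteristic points, so leaves are mapped onto leaves.
\end{proof}

\subsection{Proof that the characteristic points are round}
We use the following description of the Kor\'anyi sphere, proved in the Appendix.

\begin{lemma}\label{l:koranyi}
The characteristic points of $\partial B$ are the poles $o_\pm=(0,\pm1)$. Both are
round, and every leaf runs from $o_+$ to $o_-$. There is a surjective map
$\xi:\partial B\setminus\{o_\pm\}\to S^{2n-1}$, constant on leaves, such that
\begin{equation}\label{eq:xi}
|\xi(q)-\xi(q')|\lesssim\frac{d(q,q')}{d(q,\{o_+,o_-\})}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of (2) $\Rightarrow$ (3) in Theorem \ref{t:main}]
Let $f:\partial B\to\Sigma:=\partial\Omega$ be quasisymmetric. By Proposition
\ref{p:char} and Lemma \ref{l:koranyi}, $\Ch(\Sigma)=\{f(o_+),f(o_-)\}$ and every
leaf of $\Sigma$ runs from one of these points to the other. It remains to show
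that each $p\in\Ch(\Sigma)$ is round. For small $z\neq0$, define
\[
\Xi(z):=\xi\big(f^{-1}(z,g(z))\big).
\]
This map has three properties:
\begin{enumerate}
\item[(a)] $\Xi$ is constant along the orbits of $L$,
\item[(b)] $\Xi$ maps every small sphere $\{|z|=r\}$ onto $S^{2n-1}$,
\item[(c)] $|\Xi(z)-\Xi(z')|\leq\varpi(|z-z'|/|z|)$ whenever $|z-z'|\leq|z|/2$,
where $\varpi$ is continuous and increasing with $\varpi(0)=0$.
\end{enumerate}
Property (a) is clear, and (b) holds because every leaf joins $p$ to the other
characteristic point. For (c), let $q,q'\in\Sigma$ lie over $z,z'$. Since
$|\nabla g(z)|\lesssim|z|$, we have $d(q,q')\lesssim(|z|\,|z-z'|)^{1/2}$, while
$d(q,\Ch(\Sigma))\geq|z|$ for small $z$. Now (c) follows from \eqref{eq:xi} and the
quasisymmetry of $f^{-1}$.

By (c) and the Arzel\`a--Ascoli theorem, there are $r_k\to0$ such that the maps
$z\mapsto\Xi(r_kz)$ converge locally uniformly in $\R^{2n}\setminus\{0\}$ to a map
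$\Xi_0$. It satisfies (b) for all $r>0$ and (c) for all $z\neq0$. The vector fields
$L(r_kz)/r_k$ converge locally in $C^1$ to $Mz$, so (a) gives
\[
\Xi_0(e^{sM}z)=\Xi_0(z),\qquad s\in\R,\ z\neq0.
\]

Suppose that $p$ is not round. Choose $s_k$ with $\|e^{s_kA}\|\to\infty$ such that
$e^{s_kA}/\|e^{s_kA}\|$ converges to a matrix $\Pi$. Then $\Pi\neq0$, and
$\det\Pi=0$ because $\det e^{sA}=1$. Fix a unit vector $\zeta\in\ker\Pi$. If
$z\notin\ker\Pi$, then $|e^{s_kM}\zeta|/|e^{s_kM}z|\to|\Pi\zeta|/|\Pi z|=0$, and
hence by (c)
\[
|\Xi_0(z+\zeta)-\Xi_0(z)|
=\big|\Xi_0(e^{s_kM}z+e^{s_kM}\zeta)-\Xi_0(e^{s_kM}z)\big|\longrightarrow0.
\]
Thus $\Xi_0(z)=\Xi_0(z+\zeta)$. Using (c) once more, we obtain
\[
|\Xi_0(z)-\Xi_0(\zeta)|\leq\varpi(|z|),\qquad 0<|z|\leq\tfrac12,
\]
first for $z\notin\ker\Pi$, and then for all such $z$ by continuity. For small
$|z|$ this contradicts (b).
\end{proof}

\section{A Schoenflies theorem}\label{s:schoenflies}

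The result of this section reduces the construction of the map in Theorem
\ref{t:main}(4) to a construction near the boundary.

\begin{proposition}\label{p:schoenflies}
Let $\Omega\subset\He^n$ be a bounded domain, and let $G$ be a locally bi-Lipschitz
homeomorphism from a neighborhood $U$ of $\partial B$ onto a neighborhood of
$\partial\Omega$, with $G(\partial B)=\partial\Omega$ and
$G(U\cap B)=G(U)\cap\Omega$. Assume that $G$ is a contactomorphism near some point
of $\partial B$. Then there is a bi-Lipschitz homeomorphism $F$ of $\He^n$ with
$F(B)=\Omega$.
\end{proposition}

It follows from a lemma that removes one of two holes.

\begin{lemma}\label{l:holes}
Let $D_1,D_2\subset\Hh^n$ be disjoint contact balls, let $E_1,E_2\subset\Hh^n$ be
disjoint compact sets, and let
\[
\phi:\Hh^n\setminus(D_1\cup D_2)\to\Hh^n\setminus(E_1\cup E_2)
\]
be a locally bi-Lipschitz homeomorphism such that $\phi(q)$ approaches $E_i$ when
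$q$ approaches $D_i$, $i=1,2$. Assume that $\phi$ is a contactomorphism on some
nonempty open set. Then there is a locally bi-Lipschitz homeomorphism
$\Hh^n\setminus D_1\to\Hh^n\setminus E_1$ that agrees with $\phi$ near $D_1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:schoenflies} using Lemma \ref{l:holes}]
Choose $\varepsilon>0$ so small that $\{1-\varepsilon\leq\|q\|\leq1+\varepsilon\}
\subset U$. Apply the lemma to the restriction of $G$ to the shell
$S=\{1-\varepsilon<\|q\|<1\}$, with
\[
D_1=\Hh^n\setminus B,\quad D_2=\{\|q\|\leq1-\varepsilon\},\quad
E_1=\Hh^n\setminus\Omega,\quad E_2=\Omega\setminus G(S).
\]
The set $E_2$ is compact, since $G(S)$ is open and contains all points of $\Omega$
close to $\partial\Omega$. We obtain a locally bi-Lipschitz homeomorphism
$B\to\Omega$ that equals $G$ near $\partial B$. In the same way, the shell
$\{1<\|q\|<1+\varepsilon\}$ yields one from $\Hh^n\setminus\overline B$ onto
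$\Hh^n\setminus\overline\Omega$. Together with $G|_{\partial B}$, they form a locally
bi-Lipschitz homeomorphism $F$ of $\Hh^n$ with $F(B)=\Omega$.

In particular, $\Hh^n\setminus\overline\Omega$ is connected. By Theorem \ref{t:disc},
we may compose $F$ with a contactomorphism supported in this set to achieve
$F(\infty)=\infty$. By Remark \ref{r:infty} and compactness, $F|_{\He^n}$ is then
locally bi-Lipschitz with a uniform constant. Lemma \ref{l:remov}, applied to $F$ and
$F^{-1}$, shows that it is bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:holes}]
Since $\phi$ is a homeomorphism, $\phi^{-1}(q)$ approaches $D_i$ when $q$ approaches
$E_i$. The hypotheses and the conclusion are unaffected if we compose $\phi$ on either
side with contactomorphisms of $\Hh^n$, and move the sets $D_i$, $E_i$ accordingly. We
use this twice.

First, let $e$ parametrize a small contact ball in the open set where $\phi$ is a
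contactomorphism. Theorem \ref{t:disc} gives $\Theta$ and $\Theta'$ with
$\Theta\circ I=e$ and $\Theta'\circ\phi\circ e=I$ near $\overline B$. Replacing $\phi$
by $\Theta'\circ\phi\circ\Theta$, we may assume that $\phi$ is the identity near
$\Hh^n\setminus B$. Then all the sets $D_i$ and $E_i$ lie in $B$.

Second, let $T(z,t):=(z,t+1)$, and let $C_k$ be the closed Kor\'anyi ball of radius
$1/4$ centered at $(0,k-\frac12)$. Then $T(C_k)=C_{k+1}$. The ball $T^k(B)$ contains
$C_k$ and $C_{k+1}$ and meets no other $C_j$, and the balls $T^k(B)$ with $k$ of a
fixed parity are disjoint. By Theorem \ref{t:disc} with $O=B$, we may assume that
$D_1=C_0$ and $D_2=C_1$. The same theorem gives a contactomorphism $\sigma$, compactly
supported in $B$, such that
\[
\sigma=T\ \text{ near }C_0,\qquad \sigma=T^{-1}\ \text{ near }C_1.
\]

We now group the balls $C_k$ in pairs in two different ways. Define $F_0$ on
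$\He^n\setminus\bigcup_{k\geq0}C_k$ and $F_1$ on $\He^n\setminus\bigcup_{k\geq1}C_k$ by
\begin{align*}
F_0&:=T^k\circ\phi\circ T^{-k} &&\text{in } T^k(B),\quad k=0,2,4,\ldots,\\
F_1&:=T^k\circ\phi\circ\sigma\circ T^{-k} &&\text{in } T^k(B),\quad k=1,3,5,\ldots,
\end{align*}
and let both maps be the identity elsewhere. They are locally bi-Lipschitz
homeomorphisms onto the complements of the sets $T^k(E_1\cup E_2)$, where $k\geq0$ is
even for $F_0$ and odd for $F_1$. Let $k\geq1$ be odd. Near $C_k$, the map $F_1$
takes values near $T^k(E_2)$, and
\[
F_1=T^k\circ\phi\circ T^{1-k},\qquad F_0=T^{k-1}\circ\phi\circ T^{1-k}=T^{-1}\circ F_1.
\]
Near $C_{k+1}$, it takes values near $T^k(E_1)$, and
\[
F_1=T^k\circ\phi\circ T^{-k-1},\qquad F_0=T^{k+1}\circ\phi\circ T^{-k-1}=T\circ F_1.
\]
Thus $F:=F_0\circ F_1^{-1}$ equals $T^{-1}$ near $T^k(E_2)$ and $T$ near $T^k(E_1)$.
We extend $F$ over these sets by the same translations. Their images fill every hole
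in the range of $F_0$ except $E_1$. As $F_1$ is the identity near $C_0$, we obtain a
locally bi-Lipschitz homeomorphism
\[
F:\He^n\setminus C_0\to\He^n\setminus E_1
\]
that agrees with $\phi$ near $C_0=D_1$.

The map $F$ is the identity outside $\bigcup_{k\geq0}T^k(B)$, and it commutes with
$T^2$ for large $t$. Hence, outside a compact set, it is locally bi-Lipschitz with a
uniform constant and moves points by a bounded distance. By Remark \ref{r:infty}, it
extends to a bi-Lipschitz map near $\infty$.
\end{proof}

\section{Construction of bi-Lipschitz collars}\label{s:collar}

The Kor\'anyi ball satisfies condition (3) of Theorem \ref{t:main}, by Lemma
\ref{l:koranyi}. In view of Proposition \ref{p:schoenflies}, the remaining
implication (3) $\Rightarrow$ (4) therefore follows from the next result.

\begin{proposition}\label{p:collar}
Let $\Omega$ and $\widetilde\Omega$ be smooth domains satisfying condition (3) of
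Theorem \ref{t:main}. Then there is a locally bi-Lipschitz homeomorphism $G$ between
neighborhoods of their boundaries which maps $\partial\Omega$ onto
$\partial\widetilde\Omega$ and the inner side onto the inner side. It is a
contactomorphism outside two vertical segments.
\end{proposition}

\subsection{The flow near a round point}
We write $\varphi_s$ for the local flow of the vector field $L$ in \eqref{eq:L}, and
\[
L_\varepsilon(z):=\tfrac12z-\tfrac{\varepsilon}{4}J\nabla g(z),\qquad
0\leq\varepsilon\leq1.
\]

\begin{lemma}\label{l:flow}
At a round characteristic point there are $r_0>0$ and a Euclidean norm $|\cdot|_*$ on
$\R^{2n}$ such that every $L_\varepsilon$ points strictly outward along the spheres
$\{|z|_*=r\}$, $0<r\leq r_0$, and
\begin{equation}\label{eq:conformal}
|D\varphi_{-s}(z)\zeta|\sim e^{-s/2}|\zeta|,\qquad |z|_*\leq r_0,\ s\geq0,\
\zeta\in\R^{2n}.
\end{equation}
\end{lemma}

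\begin{proof}
The group $\{e^{sA}\}$ has compact closure, so it preserves an inner product
$\langle\cdot,\cdot\rangle_*$. Then $\langle A\zeta,\zeta\rangle_*=0$ for all $\zeta$,
and
\[
\langle L_\varepsilon(z),z\rangle_*=\tfrac12|z|_*^2+O(|z|^3)\geq\tfrac14|z|_*^2,
\qquad|z|_*\leq r_0,
\]
if $r_0$ is small. This proves the first claim and gives
$|\varphi_{-s}(z)|_*\leq e^{-s/4}|z|_*$. The vector
$\zeta(s):=e^{s/2}D\varphi_{-s}(z)\zeta$ solves
\[
\zeta'(s)=-\big(A+R(s)\big)\zeta(s),\qquad R(s):=DL(\varphi_{-s}(z))-M,
\]
where $\|R(s)\|\lesssim e^{-s/4}$. Hence
$\big|\frac{d}{ds}\log|\zeta(s)|_*\big|\lesssim e^{-s/4}$, and \eqref{eq:conformal}
follows by integration.
\end{proof}

\subsection{Global coordinates on the boundary}
Let $\Sigma=\partial\Omega$ satisfy condition (3). A round point is a source or a sink,
and the leaves join the two characteristic points. So one of them, $p_+$, is a source,
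and the other, $p_-$, is a sink. We denote by $\lambda_S$ the restriction of $\lambda$
to $S^{2n-1}$.

\begin{lemma}\label{l:coords}
There are $h\in C_c^\infty(\He^n)$ and a diffeomorphism
$(\pi,v):\Sigma\setminus\{p_\pm\}\to S^{2n-1}\times\R$ with the following properties.
\begin{enumerate}
\item[(a)] $W_h$ points strictly out of $\Omega$ along $\Sigma$, and
$W_h=\pm\partial_t$ near $p_\pm$.
\item[(b)] With $\Phi$ as in Lemma \ref{l:normal}, $\Phi^*\theta$ is a positive multiple
of $\pi^*\lambda_S+v\,d\tau$ on $(\Sigma\setminus\{p_\pm\})\times\R$.
\item[(c)] $v\to\pm\infty$ at $p_\pm$. Near these points, $\pi\circ\varphi_{-s}=\pi$ and
$v\circ\varphi_{-s}=e^sv$ for $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho$ so that $\rho=\pm(t-g(z))$ near $p_\pm$, where $g$ is the respective
local graph function. Then $\partial_t\rho=\pm1$ and $Z=\pm L$ near $p_\pm$. Let
$N\subset\Sigma$ be a small sphere $\{|z|_*=r\}$ around $p_+$ as in Lemma
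\ref{l:flow}. Every leaf comes from $p_+$ and ends at $p_-$, and it can cross $N$ only
outward. So it meets $N$ exactly once, and the flow of $Z$ identifies
$\Sigma\setminus\{p_\pm\}$ with $N\times\R$. Let $s$ be the coordinate on $\R$, and let
$\pi_N$, $\alpha$, $w$ be as in Lemma \ref{l:normal}.

Since $N$ is compact, the sets $\{s\leq-s_0\}$ and $\{s\geq s_0\}$ are punctured
neighborhoods of $p_+$ and $p_-$ which shrink to these points as $s_0\to\infty$. For
large $s_0$, the equation for $w$ gives
\[
w=c_+e^{s}\ \text{ for }s\leq-s_0,\qquad w=c_-e^{-s}\ \text{ for }s\geq s_0,
\]
with smooth positive functions $c_\pm$ on $N$. Take a smooth nondecreasing function
$\chi$ with $\chi=0$ on $(-\infty,-s_0]$ and $\chi=1$ on $[s_0,\infty)$, and put
\[
v_N:=(1-\chi(s))\,\frac{e^{-s}}{c_+}-\chi(s)\,\frac{e^{s}}{c_-}.
\]
Then $Zv_N=\partial_sv_N<0$, and $(\pi_N,v_N)$ is a diffeomorphism onto $N\times\R$.
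The function $h:=v_Nw$ equals $\pm1$ near $p_\pm$. Extend it to a function in
$C_c^\infty(\He^n)$ that equals $\pm1$ in a full neighborhood of $p_\pm$. Now Lemma
\ref{l:normal} gives (a), and it gives (b) with $\pi_N^*\alpha+v_N\,d\tau$ in place of
$\pi^*\lambda_S+v\,d\tau$. The formula for $v_N$ gives (c) for $(\pi_N,v_N)$.

It remains to identify $(N,\alpha)$. In the coordinate $z$, the form $\alpha$ is the
restriction of $\lambda+dg$ to $N$. Let $\omega=d\lambda$. Then
$\lambda+\varepsilon\,dg=\iota_{L_\varepsilon}\omega$, so
\[
(\lambda+\varepsilon\,dg)\wedge\omega^{n-1}=\tfrac1n\,\iota_{L_\varepsilon}\omega^n.
\]
Since $L_\varepsilon$ is transverse to $N$, the forms $\lambda+\varepsilon\,dg$,
$0\leq\varepsilon\leq1$, restrict to contact forms on $N$. Gray's stability theorem,
followed by radial projection, provides a diffeomorphism $\gamma:N\to S^{2n-1}$ with
$\gamma^*\lambda_S=m\alpha$ and $m>0$. The maps $\pi:=\gamma\circ\pi_N$ and
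$v:=(m\circ\pi_N)\,v_N$ have all the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{p:collar}}
Apply Lemma \ref{l:coords} to both domains, marking the objects for $\widetilde\Omega$
with a tilde. Define $\Psi:\Sigma\to\widetilde\Sigma$ by
\[
\Psi:=(\widetilde\pi,\widetilde v)^{-1}\circ(\pi,v),\qquad
\Psi(p_\pm):=\widetilde p_\pm.
\]
By (c), it is a homeomorphism. By (a), for small $\varepsilon>0$ the maps $\Phi$ and
$\widetilde\Phi$ restricted to $|\tau|<\varepsilon$ are diffeomorphisms onto
neighborhoods of the boundaries, with $\tau<0$ on the inner side. Set
\[
G\big(\Phi(q,\tau)\big):=\widetilde\Phi\big(\Psi(q),\tau\big),\qquad
q\in\Sigma,\ |\tau|<\varepsilon.
\]
By (b), $G$ is a contactomorphism outside the curves $\tau\mapsto\Phi(p_\pm,\tau)$. If
$\varepsilon$ is small, (a) shows that these curves are vertical segments and that, near
them,
\[
G\big(z,g(z)+\tau\big)=\big(\Psi(z),\,\widetilde g(\Psi(z))+\tau\big).
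\]
For $z\neq0$, the horizontal differential of this map is $D\Psi(z)$. By Lemma
\ref{l:remov}, it suffices to bound $D\Psi$ and its inverse for small $z\neq0$.

Fix a small $r>0$. Each $z$ with $0<|z|_*\leq r$ can be written as $\varphi_{-s}(z_0)$
with $|z_0|_*=r$ and $s\geq0$. By (c), we have
$\Psi\circ\varphi_{-s}=\widetilde\varphi_{-s}\circ\Psi$ near $z_0$, and so
\[
D\Psi(z)=D\widetilde\varphi_{-s}(\Psi(z_0))\;D\Psi(z_0)\;\big(D\varphi_{-s}(z_0)\big)^{-1}.
\]
The middle factor and its inverse are bounded, as $z_0$ ranges over a compact set on
which $\Psi$ is a local diffeomorphism. By \eqref{eq:conformal}, the outer factors change
lengths by factors comparable to $e^{-s/2}$ and $e^{s/2}$. Hence
$|D\Psi(z)\zeta|\sim|\zeta|$. This proves Proposition \ref{p:collar} and completes the
proof of Theorem \ref{t:main}. \qed

\begin{remark}
The singularities of the collar cannot be avoided. The eigenvalues of $M$ are invariant
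under contactomorphisms, because $Z$ is determined up to a factor and
$\operatorname{tr}M=n$. They equal $\frac12$ for $B$, and $\frac12\pm\frac{\mathrm{i}}4$
for the Euclidean unit ball centered at the origin.
\end{remark}

\section{Applications}\label{s:appl}

\subsection{The first Heisenberg group}

\begin{proof}[Proof of Theorem \ref{t:H1}]
For $n=1$ we have $(JH_p)^2=-(\det H_p)\,\Id$. Hence $p$ is round if and only if
$\det H_p>0$ or $H_p=0$. Necessity now follows from Theorem \ref{t:main}.

Conversely, suppose that $\partial\Omega$ is a sphere with only round characteristic
points. These are sources or sinks of index $+1$, so there are exactly two of them by the
Poincar\'e--Hopf theorem. There is no closed leaf, by Theorem \ref{t:benn}. The
Poincar\'e--Bendixson theorem then shows that the forward limit set of any leaf contains a
characteristic point. This point cannot be a source, so it is a sink and the leaf
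converges to it. Likewise every leaf converges to a source in backward time. Thus
condition (3) holds.
\end{proof}

\subsection{Convex domains}

\begin{proof}[Proof of Corollary \ref{c:convex}]
At a characteristic point $p$, the form $H_p$ is definite and is preserved by
$e^{sJH_p}$. So $p$ is round. Since $\Sigma=\partial\Omega$ is a sphere of even
dimension, there are exactly two characteristic points by the Poincar\'e--Hopf theorem.

Let $u_p(q)$ denote the $t$-coordinate of $p^{-1}\cdot q$. This is an affine function of
$q$, and $u_p(q)=-u_q(p)$. If $p$ is characteristic, then $\{u_p=0\}$ is the tangent
hyperplane at $p$. By strict convexity, $u_p<0$ on $\Sigma\setminus\{p\}$ if $p$ is a
source, and $u_p>0$ there if $p$ is a sink. The antisymmetry of $u_p(q)$ shows that
there is one source $p_+$ and one sink $p_-$.

For every $p$ and every $q\in\Sigma$,
\begin{equation}\label{eq:lyap}
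Zu_p(q)=\tfrac12\,\partial_t\rho(q)\,u_p(q)-\tfrac12\,d\rho_q(q-p).
\end{equation}
Indeed, left translations are affine, so it suffices to take $p=0$. Then
\eqref{eq:lyap} reads $Zt=-\frac12\langle z,\nabla_z\rho\rangle$, which is immediate from
the definition of $Z$. By strict convexity, $d\rho_q(q-p_\pm)>0$ for $q\neq p_\pm$.
Therefore
\[
Z\log\left|\frac{u_{p_+}}{u_{p_-}}\right|
=\frac{d\rho_q(q-p_+)}{2|u_{p_+}(q)|}+\frac{d\rho_q(q-p_-)}{2|u_{p_-}(q)|}>0
\qquad\text{on }\Sigma\setminus\{p_\pm\}.
\]
The logarithm tends to $\mp\infty$ at $p_\pm$, so every leaf runs from $p_+$ to $p_-$.
Theorem \ref{t:main} applies.
\end{proof}

\subsection{A continuum of inequivalent domains}
For $0<\kappa<2$, let $P_\kappa:=\{t=\kappa xy\}\subset\He^1$ and
$\nu:=(2+\kappa)/(2-\kappa)>1$. By \eqref{eq:L},
\[
L=\tfrac14\big((2+\kappa)x,\,(2-\kappa)y\big)\qquad\text{on }P_\kappa.
\]
The only characteristic point is $0$. The leaves are the four half-axes and the curves
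$|x|=c|y|^\nu$, $c>0$, in the four open quadrants. We parametrize a half-axis $\ell$ by
its points $q_r$ with $\|q_r\|=r$, so that $d(q_r,q_{r'})=|r-r'|$. For another leaf
$\ell'$, put
\[
\Delta(r):=d(q_r,\ell')/r.
\]

\begin{lemma}\label{l:quadric}
If $\ell'$ lies in an open quadrant adjacent to $\ell$, then
$\Delta(r)\sim\min\{1,cr^\gamma\}$. Here $c>0$ depends on $\ell'$ and takes all positive
values, and
\[
\gamma=\tfrac12(\nu-1)\ \text{ for the $y$-half-axes},\qquad
\gamma=\tfrac12(\nu^{-1}-1)\ \text{ for the $x$-half-axes}.
\]
For all other $\ell'$ we have $\Delta(r)=1$. The implicit constants depend only on
$\kappa$.
\end{lemma}

The proof is in the Appendix. The lemma lets us recover $\kappa$ from the quasisymmetric
geometry of $P_\kappa$, by a chain argument of the kind used in \cite{SX,LX}.

\begin{proposition}\label{p:quadric}
Let $0<\kappa,\widetilde\kappa<2$. If there is a quasisymmetric homeomorphism
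$f:P_\kappa\to P_{\widetilde\kappa}$ with $f(0)=0$, then $\kappa=\widetilde\kappa$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:leaves}, $f$ maps leaves onto leaves. Call a leaf $\ell$ \emph{isolated at
$0$} if there is no other leaf $\ell'$ such that $d(q,\ell')/\|q\|\to0$ as $q\to0$ along
$\ell$. Define \emph{isolated at $\infty$} in the same way. Both properties are preserved
by $f$. A leaf in an open quadrant has neither property, since it approaches a
$y$-half-axis at $0$ and an $x$-half-axis at $\infty$ in this relative sense. By Lemma
\ref{l:quadric}, the $x$-half-axes are isolated only at $0$, and the $y$-half-axes only at
$\infty$. Hence $f$ maps each half-axis onto a half-axis of the same type.

Fix a half-axis $\ell$ and put $R(r):=\|f(q_r)\|$. This is an increasing function. Let
$\ell'$ be a leaf in an adjacent quadrant, and define $\widetilde\Delta$ using $f(\ell)$
and $f(\ell')$. We claim that
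\begin{equation}\label{eq:chain}
\widetilde\Delta(R(r))\sim\Delta(r),\qquad r>0,
\end{equation}
with constants independent of $\ell'$. Divide $[r,2r]$ into $k\sim1/\Delta(r)$ equal
intervals $[r_j,r_{j+1}]$. By Lemma \ref{l:quadric},
$d(q_{r_j},q_{r_{j+1}})\sim d(q_{r_j},\ell')$. Quasisymmetry gives $R(r_j)\sim R(r)$ and,
using the lemma in $P_{\widetilde\kappa}$,
\[
R(r_{j+1})-R(r_j)\sim d\big(f(q_{r_j}),f(\ell')\big)\sim R(r)\,\widetilde\Delta(R(r)).
\]
Sum over $j$. Since $R(2r)-R(r)\sim R(r)$, we get $k\,\widetilde\Delta(R(r))\sim1$, which
is \eqref{eq:chain}.

Given $r>0$, choose $\ell'$ so that $\Delta(1)$ and $\Delta(r)$ are very small. By
\eqref{eq:chain}, so are $\widetilde\Delta(R(1))$ and $\widetilde\Delta(R(r))$, and all
four quantities are given by the power laws in Lemma \ref{l:quadric}. Dividing
\eqref{eq:chain} at $r$ by \eqref{eq:chain} at $1$, we find
\[
\big(R(r)/R(1)\big)^{\widetilde\gamma}\sim r^\gamma,\qquad r>0.
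\]
The functions $R$ belonging to different half-axes are comparable, by quasisymmetry. So
$\gamma/\widetilde\gamma$ is the same for both types:
\[
\frac{\nu-1}{\widetilde\nu-1}=\frac{\nu^{-1}-1}{\widetilde\nu^{-1}-1}
=\frac{\nu-1}{\widetilde\nu-1}\cdot\frac{\widetilde\nu}{\nu}.
\]
Thus $\nu=\widetilde\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:moduli}]
For $\rho=|z|^4+(t-\kappa xy)^2-1$, one computes
\[
(2+\kappa)\,x\,X_1\rho+(2-\kappa)\,y\,Y_1\rho
=4|z|^2\big((2+\kappa)x^2+(2-\kappa)y^2\big).
\]
So the characteristic points of $\partial\Omega_\kappa$ are $(0,0,\pm1)$. At both of them
$g(z)=\kappa xy+O(|z|^4)$ and $\det H_p=-\kappa^2$. By Theorem \ref{t:H1}, the domain
$\Omega_\kappa$ is not equivalent to $\Omega_0=B$ if $\kappa>0$.

Let $f:\Omega_\kappa\to\Omega_{\widetilde\kappa}$ be quasiconformal, with
$\kappa,\widetilde\kappa>0$. By Theorem \ref{t:qs} and Proposition \ref{p:char}, it
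extends to an $\eta$-quasisymmetric map of the boundaries which sends a characteristic
point to a characteristic point. Translate both points to $0$. Choose boundary points
$a_k\to0$, $a_k\neq0$, and set
\[
f_k:=\delta_{1/\|f(a_k)\|}\circ f\circ\delta_{\|a_k\|}.
\]
These maps are $\eta$-quasisymmetric, fix $0$, and send some point of norm one to a point
of norm one. Hence they and their inverses are uniformly bounded and equicontinuous on
bounded sets. The rescaled boundaries converge locally uniformly, as graphs, to $P_\kappa$
and $P_{\widetilde\kappa}$. By the Arzel\`a--Ascoli theorem, a subsequence of $(f_k)$
converges to a quasisymmetric homeomorphism $P_\kappa\to P_{\widetilde\kappa}$ fixing $0$.
Proposition \ref{p:quadric} gives $\kappa=\widetilde\kappa$.
\end{proof}

\subsection{Hardy spaces on smooth quasiballs}
Let $\Omega\subset\He^1$ be a smooth quasiball, and let $F$ be as in Theorem
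\ref{t:main}(4). For $f:\Omega\to\He^1$, $a>0$ and $\omega\in\partial\Omega$, define
\[
\mathcal{N}_af(\omega):=\sup\big\{\|f(q)\|:\ q\in\Omega,\
d(q,\omega)<(1+a)\,d(q,\partial\Omega)\big\},
\]
with $\sup\emptyset=0$. Let $f^*(\omega)$ be the limit of $f$, if it exists, along the
$F$-image of the radial curve of \cite{AF} that ends at $F^{-1}(\omega)$. A Borel measure
$\mu$ on $\Omega$ is a \emph{Carleson measure} if it gives mass $\lesssim r^3$ to every
ball of radius $r$ centered on $\partial\Omega$. We write $\mathcal{H}^3$ for Hausdorff
measure with respect to $d$.

\begin{cor}\label{c:Hp}
For every $K\geq1$ there is $p_0=p_0(K,F)>0$ with the following property. If
$f:\Omega\to f(\Omega)\subset\He^1$ is $K$-quasiconformal, then $f^*$ exists almost
everywhere and $\mathcal{N}_af\in L^p(\mathcal{H}^3|_{\partial\Omega})$ for $0<p<p_0$.
Moreover, for every $0<p<\infty$ and every Carleson measure $\mu$,
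\[
\int_{\partial\Omega}(\mathcal{N}_af)^p\,d\mathcal{H}^3+\int_\Omega\|f\|^p\,d\mu
\leq C\int_{\partial\Omega}\|f^*\|^p\,d\mathcal{H}^3,
\]
where $C$ depends only on $p$, $a$, $K$, $F$ and the Carleson constant of $\mu$.
\end{cor}

\begin{proof}
For $\Omega=B$, $F=\mathrm{id}$, and one particular aperture, this is \cite[Theorems
1.3--1.5 and Proposition 5.4]{AF}. The $L^p$ norms of nontangential maximal functions with
different apertures are comparable, by the weak type $(1,1)$ maximal inequality on the
$3$-regular set $\partial B$. In general, we apply these results to $f\circ F$. The
bi-Lipschitz map $F$ changes dilatations, the numbers $1+a$, Carleson constants and
$\mathcal{H}^3$ only by bounded factors.
\end{proof}

\appendix
\section{Leaves of the Kor\'anyi sphere and of quadrics}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:koranyi}]
For $\rho=|z|^4+t^2-1$, we have
$X_j\rho+\mathrm{i}Y_j\rho=4(|z|^2-\mathrm{i}t)z_j$. Hence the flow of $Z$ is given by
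\[
\dot z=(t+\mathrm{i}|z|^2)\,z,\qquad\dot t=-2|z|^4.
\]
So the poles are the only characteristic points, and every leaf runs from $o_+$ to $o_-$.
Near the poles $t=\pm\sqrt{1-|z|^4}$, so $H_{o_\pm}=0$ and both are round.

Write $|z|^2+\mathrm{i}t=e^{\mathrm{i}\vartheta}$ with $|\vartheta|\leq\pi/2$. Along a leaf,
$\dot\vartheta=-2\cos\vartheta$, while $z/|z|$ rotates with angular speed $\cos\vartheta$.
Therefore the surjective map
\[
\xi(z,t):=e^{\mathrm{i}\vartheta/2}\,z/|z|
\]
is constant on leaves. On $\partial B$, the Euclidean distance is $\lesssim d$. Thus
$|\vartheta-\vartheta'|\lesssim d(q,q')$ and $\big|z/|z|-z'/|z'|\big|\leq2d(q,q')/|z|$,
which gives $|\xi(q)-\xi(q')|\lesssim d(q,q')/|z|$. Finally, $1-|t|\leq1-t^2=|z|^4$ implies
$d(q,\{o_+,o_-\})\lesssim|z|$, and \eqref{eq:xi} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:quadric}]
Every leaf has $0$ in its closure, so $\Delta\leq1$. If $\ell'$ does not lie in an open
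quadrant adjacent to $\ell$, the projections of $q_r$ and $\ell'$ to the $z$-plane are at
distance $r$. Then $\Delta(r)=1$.

Let $\ell$ be the positive $y$-axis and $\ell'=\{x=\pm c^2y^\nu,\ y>0\}$. For
$q=(x,y,\kappa xy)$, the group law gives
\[
d(q,q_r)\sim|x|+|y-r|+|x(\kappa y-2r)|^{1/2}.
\]
Since $\kappa<2$, there is $\varepsilon=\varepsilon(\kappa)\in(0,1/2)$ such that
$|\kappa y-2r|\sim r$ whenever $|y-r|\leq\varepsilon r$. Points of $\ell'$ with
$|y-r|>\varepsilon r$ are at distance $\gtrsim r$ from $q_r$. The other points satisfy
$|x|\sim c^2r^\nu$, so $d(q,q_r)\gtrsim r\cdot cr^\gamma$ with $\gamma=(\nu-1)/2$. For the
point with $y=r$ we have $d(q,q_r)\lesssim r\big(cr^\gamma+(cr^\gamma)^2\big)$. Together
with $\Delta\leq1$, these bounds give $\Delta(r)\sim\min\{1,cr^\gamma\}$.

For the positive $x$-axis, the same argument applies to $\ell'=\{y=\pm c^2x^{1/\nu},\ x>0\}$
and
\[
d(q,q_r)\sim|y|+|x-r|+|y(\kappa x+2r)|^{1/2}.
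\]
The negative half-axes are handled by the isometry $(z,t)\mapsto(-z,t)$ of $P_\kappa$.
\end{proof}

\end{document}
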